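\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Instability of Optimal Joint Replenishment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider retailers who face constant demand and can share a setup cost by ordering at the same time. We ask whether they can divide their total cost so that no group of retailers would pay less on its own. Such a division, a core allocation, is known to exist when every group is restricted to power-of-two ordering policies. We show that it need not exist when groups order optimally. The core can be empty with three retailers, which is the smallest possible number. We then determine how severe the failure can be. With $n$ retailers, the worst-case ratio between the amount needed to satisfy every group and the savings from full cooperation is $(1+o(1))\sqrt n$. This matches the worst case over all superadditive games. The proof shows that the savings from optimal ordering can approximate any game in a class of clustering games.
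\end{abstract}

\section{Introduction}

Retailers who buy from a common supplier can reduce their costs by coordinating their orders. A delivery that serves several retailers incurs the fixed cost of a truck only once. But coordination requires each retailer to depart from the ordering cycle that suits it best, so it lasts only if the gains are divided in a way that gives no group a reason to leave. We are interested in whether such a division always exists.

We study this question in the classical joint replenishment model. Time is continuous, the horizon is infinite, and each retailer faces demand at a constant rate. A retailer pays a holding cost for its inventory and a \emph{minor} setup cost for each of its orders. In addition, a \emph{major} setup cost is paid whenever at least one retailer orders. The cost of a coalition is the lowest long-run average cost at which it can meet its members' demand. The core consists of the divisions of the grand coalition's cost that charge no coalition more than its own cost.

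The structure of optimal policies in this model is not known, so the literature has studied the core after restricting the policies that coalitions may use. The leading result, due to \citet{AH07}, is that the core is non-empty if every coalition uses a \emph{power-of-two} policy, in which each retailer's cycle is a base period times a power of two. These policies are close to optimal. This leaves open whether stability is a property of joint replenishment itself or a consequence of the restriction. We answer this question.

Our first main result is that the core can be empty when coalitions order optimally. We give an explicit family of examples with three retailers. Any two of the retailers can make their orders coincide regularly if one shortens its cycle slightly and the other lengthens its cycle slightly. But each retailer must shorten its cycle to match one partner and lengthen it to match the other. We prove that no policy, however irregular, gets around this conflict. The three retailers together save hardly more than any two of them, so the savings resemble the three-person majority game.

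Our second main result measures the instability. We compare the smallest amount that can be distributed so that every coalition receives what it could save alone with the amount that the grand coalition actually saves. For every superadditive game with $n$ players this ratio is at most $\sqrt n$. We show that joint replenishment attains this bound asymptotically. Thus, no rule for dividing the savings can guarantee every coalition a constant fraction of its own savings.

The second result follows from a limit theorem. When departures from the preferred cycles are expensive, choosing a dynamic policy reduces to a static problem of clustering points on a line. Every clustering problem of the relevant form arises in this way, and these problems are rich enough to encode the packing of arbitrary sets.

Our results concern the division of the \emph{gains} from cooperation. In our examples these gains are a very small share of total cost. As we discuss in the conclusion, known results imply that at least $94\%$ of total cost can always be allocated without overcharging any coalition.

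Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:three} shows that the core can be empty. Section~\ref{sec:cos} determines the worst-case instability. Section~\ref{sec:concl} concludes. The appendix proves the upper bound in the limit theorem.

\subsection{Related literature}\label{sec:lit}

The closest paper is \citet{AH07}. They study the same model, define the cost of a coalition by its best power-of-two policy, and show that the resulting game is concave and therefore has a non-empty core. \citet{Zha09} proves non-emptiness for submodular joint setup costs, and \citet{HZZ12} prove concavity in that setting. Both papers also use power-of-two policies, whose near-optimality is due to \citet{Rou85} and \citet{JMM85}. In contrast, we place no restriction on the policies.

Other papers study coalitions whose members always order together. \citet{MTGB04} show that the core is non-empty when there are no minor setup costs. \citet{DH07} allow for minor setup costs and find that the core is non-empty exactly when consolidating all the orders is the cheapest consolidation. In their model the core can be empty because a coalition may be forced to consolidate orders that are better kept apart. In our model a coalition can always let its parts operate separately, so merging never raises costs. A separate literature models cost sharing in joint replenishment as a non-cooperative game \citep{HSWZ17,LW25}.

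Our constructions are related to work on the complexity of joint replenishment. \citet{ST11}, \citet{CY18}, and \citet{TY20} use the divisibility properties of cycle lengths to encode hard problems. We borrow from this literature the idea of making cycles nearly rigid and controlling their coincidences with prime numbers. Those reductions concern equally spaced orders, whereas we must bound the savings of every policy.

Our measure of instability is the multiplicative cost of stability of \citet{BEM18}. The upper bound of $\sqrt n$ for superadditive games is theirs, as is the use of projective planes to show that it is asymptotically tight. Our contribution is to show that the bound remains tight within joint replenishment games.

\section{Model}\label{sec:model}

There is a set $N=\{1,\ldots,n\}$ of retailers. Orders arrive instantly, and shortages are not allowed. An order of retailer $i$ that covers its demand for $t$ units of time costs $K_i+H_it^2$. Here $K_i\geq 0$ is the minor setup cost, and $H_i>0$ is half the product of the retailer's demand rate and holding cost rate. The major setup cost $K_0>0$ is paid once at each time at which some retailer orders.

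A \emph{coalition} is a subset $S\subseteq N$. A \emph{schedule} for $S$ consists of a length $\tau>0$ and, for each $i\in S$, a finite set of order times in $[0,\tau)$ that includes $0$. These times divide $[0,\tau)$ into the \emph{order intervals} of retailer $i$. The cost of the schedule is $K_0$ times the number of distinct order times, plus $K_i+H_it^2$ for each order interval of length $t$ of each retailer $i$. The cost $c(S)$ of the coalition is the infimum, over all schedules, of this cost divided by $\tau$.

The number $c(S)$ is also the infimum of the long-run average cost over all policies that start with no inventory. Indeed, repeating a schedule gives such a policy. Conversely, under any policy a retailer's inventory must last until its next order. The cost that the policy incurs up to time $\tau$ is therefore at least the cost of the schedule formed by its order times in $[0,\tau)$.

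The \emph{savings} of coalition $S$ are
\[
s(S)=\sum_{i\in S}c(\{i\})-c(S).
\]
Disjoint coalitions can run their policies side by side, so $s$ is superadditive: $s(S\cup S')\geq s(S)+s(S')$ if $S\cap S'=\emptyset$. Because $s(\{i\})=0$, it is also non-negative and monotone. For $y\in\mathbb R^N$ we write $y(S)=\sum_{i\in S}y_i$.

\begin{definition}[Core]
The core is the set of vectors $y$ such that $y(N)=s(N)$ and $y(S)\geq s(S)$ for every coalition $S$.
\end{definition}

Equivalently, the charges $c(\{i\})-y_i$ add up to $c(N)$, and no coalition $S$ is charged more than $c(S)$.

\begin{definition}[Cost of stability]
If $s(N)>0$, the cost of stability is
\[
\sigma=\frac{\min\{y(N): y(S)\geq s(S)\text{ for every }S\subseteq N\}}{s(N)}.
\]
If $s(N)=0$, we set $\sigma=1$.
\end{definition}

The core is non-empty if and only if $\sigma=1$. More generally, $1/\sigma$ is the largest fraction of their own savings that all coalitions can be guaranteed simultaneously.

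We will use the following expression for the savings. Retailer $i$'s \emph{preferred cycle} is $T_i=\sqrt{(K_0+K_i)/H_i}$. An order interval of retailer $i$ with length $t$ has \emph{deviation} $x=t-T_i$ and \emph{penalty} $H_ix^2$. Given a schedule, let $E$ be the sum of all the penalties, and let $M$ be the number of orders minus the number of distinct order times. Let $M_{ij}$ be the number of times at which both $i$ and $j$ order.

\begin{lemma}\label{lem:savings}
The savings $s(S)$ are the supremum of $(K_0M-E)/\tau$ over all schedules for $S$. In every schedule, $M\leq\sum_{i<j}M_{ij}$.
\end{lemma}
\begin{proof}
We have $K_0+K_i+H_it^2=2H_iT_it+H_i(t-T_i)^2$. Summing over the order intervals shows that a schedule costs $\tau\sum_{i\in S}2H_iT_i+E-K_0M$. A single retailer has $M=0$ and can achieve $E=0$, so $c(\{i\})=2H_iT_i$. This gives the first claim. A time at which $r\geq1$ retailers order contributes $r-1$ to $M$ and $\binom r2\geq r-1$ to $\sum_{i<j}M_{ij}$. This gives the second.
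\end{proof}

\section{Emptiness of the Core}\label{sec:three}

With two retailers, any non-negative division of $s(N)$ is in the core. We show that with three retailers the core can be empty. We begin with the example and the savings of pairs, and then bound the savings of the grand coalition.

\subsection{An Environment with Three Retailers}

\begin{example}\label{ex:three}
Let $k\geq1001$ be an odd integer. There are three retailers, with $H_i=1$, $K_0=16/k$, and $K_i=T_i^2-K_0$, where
\[
T_1=3k^2+3k-2,\qquad T_2=3k^2+6k+4,\qquad T_3=3k^2+9k+4 .
\]
\end{example}

Throughout this section, indices are taken modulo $3$, so the three pairs of retailers are the pairs $\{i,i+1\}$. Let
\[
(p_1,q_1)=(k,k-1),\qquad (p_2,q_2)=(k+3,k+2),\qquad (p_3,q_3)=(k,k+2).
\]
Because $k$ is odd, $p_i$ and $q_i$ are coprime for each $i$. Expanding the products gives
\begin{equation}\label{eq:mismatch}
p_iT_i-q_iT_{i+1}=4\qquad\text{for }i=1,2,3.
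\end{equation}
That is, $p_i$ preferred cycles of retailer $i$ last slightly longer than $q_i$ preferred cycles of retailer $i+1$. To close the gap, retailer $i$ should shorten its cycle and retailer $i+1$ should lengthen its cycle. Each retailer is therefore pulled in opposite directions by its two partners.

We measure savings in units of $\beta=8/(3k^4)$.

\begin{lemma}\label{lem:pairs}
In Example~\ref{ex:three}, every pair of retailers saves at least $(1-7/k)\beta$.
\end{lemma}
\begin{proof}
Consider the pair $\{i,i+1\}$ and let $z=4/(p_i+q_i)$. By \eqref{eq:mismatch}, $p_i(T_i-z)=q_i(T_{i+1}+z)$. Take this number to be $\tau$, and let the two retailers place $p_i$ and $q_i$ equally spaced orders. Both order at time $0$, so $M\geq1$. The total penalty is $E=16/(p_i+q_i)\leq16/(2k-1)$. Thus,
\[
K_0M-E\geq\frac{16(k-1)}{k(2k-1)}\geq\frac8k\Big(1-\frac1k\Big).
\]
Also, $\tau\leq p_iT_i\leq 3k^3+15k^2+22k+12\leq3k^3(1+6/k)$. The claim follows from Lemma~\ref{lem:savings}, because $(1-1/k)/(1+6/k)\geq1-7/k$.
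\end{proof}

\subsection{The Savings of the Grand Coalition}

The grand coalition has many more options. A retailer may alternate between partners, or shift an individual order to meet a nearby one. To account for all these options, we divide a schedule into blocks.

\begin{definition}[Blocks]
Fix a schedule for $N$. The times at which both $i$ and $i+1$ order divide $[0,\tau)$ into the blocks of the pair $\{i,i+1\}$. A block that consists of $r$ order intervals of $i$ and $r'$ order intervals of $i+1$ is regular if $(r,r')$ is an integer multiple of $(p_i,q_i)$, and is irregular otherwise.
\end{definition}

The pair has $M_{i,i+1}$ blocks. In a given block, let $X_i$ and $X_{i+1}$ be the sums of the deviations of the two retailers. The length of the block equals both $rT_i+X_i$ and $r'T_{i+1}+X_{i+1}$, so
\begin{equation}\label{eq:block}
X_{i+1}-X_i=rT_i-r'T_{i+1}.
\end{equation}

The next lemma shows that an irregular block either contains many orders or carries a large penalty.

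\begin{lemma}\label{lem:irregular}
Let $e$ be the total penalty of the $r+r'$ order intervals in an irregular block. Then
\[
K_0\leq\frac4k\,e+\frac{64}{k^3}(r+r').
\]
\end{lemma}
\begin{proof}
If $r+r'\geq k^2/4$, then the second term is at least $16/k=K_0$. Suppose that $r+r'<k^2/4$. By \eqref{eq:mismatch},
\[
q_i(rT_i-r'T_{i+1})=(rq_i-r'p_i)T_i+4r'.
\]
The integer $rq_i-r'p_i$ is not zero, because the block is irregular and $p_i$ and $q_i$ are coprime. Since $T_i\geq3k^2$ and $4r'<k^2$, the right-hand side is at least $2k^2$ in absolute value. Since $q_i\leq2k$, equation \eqref{eq:block} gives $|X_{i+1}-X_i|\geq k$. By the Cauchy--Schwarz inequality, $e\geq k^2/(r+r')\geq4$. The first term is therefore at least $K_0$.
\end{proof}

A regular block requires retailer $i$ to run ahead of retailer $i+1$. We now add up these requirements. They cancel for any retailer that is in a regular block with both of its partners.

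\begin{lemma}\label{lem:grand}
In Example~\ref{ex:three}, $s(N)\leq(1+58/k)\beta$.
\end{lemma}
\begin{proof}
Fix a schedule for $N$. In a regular block of $\{i,i+1\}$, equations \eqref{eq:mismatch} and \eqref{eq:block} give $X_{i+1}-X_i\geq4$, so
\begin{equation}\label{eq:regular}
K_0\leq\frac4k(X_{i+1}-X_i).
\end{equation}
For a time $\theta\in[0,\tau)$, let $R_i(\theta)=1$ if $\theta$ lies in a regular block of $\{i,i+1\}$, and let $R_i(\theta)=0$ otherwise. Let $D_i=R_{i-1}-R_i$.

Each order interval of retailer $i$ lies in exactly one block of $\{i-1,i\}$ and exactly one block of $\{i,i+1\}$. In particular, $D_i$ takes a constant value $D\in\{-1,0,1\}$ on the interval. By Lemma~\ref{lem:savings}, $M$ is at most the total number of blocks. Summing \eqref{eq:regular} over the regular blocks and the inequality of Lemma~\ref{lem:irregular} over the irregular blocks, we obtain
\begin{equation}\label{eq:sum}
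K_0M-E\leq\sum\Big[\frac4kDx-\Big(1-\frac8k\Big)x^2+\frac{128}{k^3}\Big].
\end{equation}
The sum is over the order intervals of all three retailers, and $x$ is the deviation of the interval.

We bound each term in \eqref{eq:sum} by a multiple of the length of its interval. Let
\[
\gamma_0=\frac{129}{k^3},\qquad\gamma_1=\frac4{k^2}+\frac{164}{k^3},
\]
and write $\gamma=\gamma_{|D|}$. Maximizing over $x$ gives
\begin{equation}\label{eq:quad}
\Big(\frac{4D}k-\frac{\gamma}{3k^2}\Big)x-\Big(1-\frac8k\Big)x^2
\leq\frac{\big(4|D|/k+\gamma/(3k^2)\big)^2}{4(1-8/k)}.
\end{equation}
If $D=0$, the right-hand side is at most $1/k^3$. If $|D|=1$, then $\gamma/(3k^2)\leq2/k^4$, so the right-hand side is at most
\[
\frac4{k^2}\cdot\frac{(1+1/(2k^3))^2}{1-8/k}\leq\frac4{k^2}\Big(1+\frac9k\Big).
\]
In both cases the right-hand side of \eqref{eq:quad} is at most $\gamma-128/k^3$. The term in \eqref{eq:sum} that belongs to an interval of length $t=T_i+x$ is therefore at most
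\[
\frac{\gamma}{3k^2}(3k^2+x)\leq\frac{\gamma}{3k^2}\,t .
\]
It follows that
\[
K_0M-E\leq\frac1{3k^2}\int_0^\tau\sum_{i=1}^3\gamma_{|D_i(\theta)|}\,d\theta .
\]

At every time $\theta$, two of the three numbers $R_1(\theta),R_2(\theta),R_3(\theta)$ are equal, so some $D_i(\theta)$ is zero. The integrand is thus at most $2\gamma_1+\gamma_0=8/k^2+457/k^3$. We conclude that $(K_0M-E)/\tau\leq(1+58/k)\beta$, and Lemma~\ref{lem:savings} completes the proof.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:empty}
The core of the joint replenishment game in Example~\ref{ex:three} is empty. The supremum of the cost of stability over all environments with three retailers is $3/2$.
\end{theorem}
\begin{proof}
Suppose that $y(S)\geq s(S)$ for every $S$. Adding the constraints of the three pairs and using Lemma~\ref{lem:pairs} gives $2y(N)\geq3(1-7/k)\beta$. By Lemma~\ref{lem:grand},
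\[
\sigma\geq\frac32\cdot\frac{1-7/k}{1+58/k}.
\]
This exceeds $1.4$ for $k\geq1001$ and tends to $3/2$ as $k$ grows. Conversely, with three retailers the vector $y_i=s(N)/2$ satisfies every coalition, so $\sigma\leq3/2$ in every environment.
\end{proof}

\subsection{Robustness}

The example satisfies the strict inequality
\begin{equation}\label{eq:strict}
2c(\{1,2,3\})>c(\{1,2\})+c(\{1,3\})+c(\{2,3\}).
\end{equation}
If every cost parameter changes by a factor of at most $1+\epsilon$, then so does the cost of every schedule, and hence of every coalition. The core is therefore empty on an open set of parameters.

The core can also be empty with any larger number of retailers. Add retailers with $K_i=0$ and small $H_i$. They can join any schedule by ordering only at time $0$, so their effect on the cost of a coalition vanishes as their $H_i$ tend to zero. Inequality \eqref{eq:strict} then continues to hold when they are added to the three coalitions that contain retailer $1$. Each retailer appears twice on the right-hand side of the resulting inequality, so the core is empty.

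Finally, the pairs in Lemma~\ref{lem:pairs} use equally spaced orders, whereas Lemma~\ref{lem:grand} applies to all policies. The core thus remains empty if coalitions are restricted to any class of policies that includes the equally spaced ones.

\section{The Cost of Stability}\label{sec:cos}

We now let the number of retailers grow. We first show that joint replenishment games approximate a class of static games. We then use these games to determine the worst-case cost of stability.

\subsection{Relationship to Clustering Games}

\begin{definition}[Clustering game]
Given a position $a_i\in\mathbb R$ for each $i\in N$ and a weight $w_{ij}\geq0$ for each pair, the value of a non-empty cluster $B\subseteq N$ is
\[
\phi(B)=\sum_{\{i,j\}\subseteq B}w_{ij}-\min_{v\in\mathbb R}\sum_{i\in B}(v-a_i)^2 .
\]
The clustering game assigns to each coalition $S$ the largest total value $u(S)$ of a partition of $S$ into clusters.
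\end{definition}

In words, the members of a cluster move to a common point at a quadratic cost, and each pair in the cluster earns its weight. Singleton clusters have value zero, so $u\geq0$. We use two simple facts. First, the minimum is attained at the average position, so
\begin{equation}\label{eq:phi}
\phi(B)=\sum_{\{i,j\}\subseteq B}\Big[w_{ij}-\frac{(a_i-a_j)^2}{|B|}\Big].
\end{equation}
Second, for any $v\in\mathbb R^S$, grouping together the players with equal $v_i$ shows that
\begin{equation}\label{eq:pointwise}
\sum_{\{i,j\}\subseteq S:\ v_i=v_j}w_{ij}-\sum_{i\in S}(v_i-a_i)^2\leq u(S).
\end{equation}

To relate these games to joint replenishment, fix $K_0>0$, positions $a_i$, and positive integers $f_i$. For small $\epsilon>0$, consider the environment with
\begin{equation}\label{eq:env}
T_i=\frac{1+\epsilon a_i}{f_i},\qquad H_i=\frac{f_i}{\epsilon^2},\qquad K_i=H_iT_i^2-K_0>0,
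\end{equation}
and denote its savings by $s_\epsilon$. Retailer $i$ would like to order about $f_i$ times per unit of time. If it uses the cycle $(1+\epsilon v_i)/f_i$, its penalty per unit of time is about $(v_i-a_i)^2$. Two retailers with $v_i=v_j$ can order together about $\gcd(f_i,f_j)$ times per unit of time, whereas two retailers with $v_i\neq v_j$ drift apart. The following lemma, which is proved in Appendix~\ref{app}, shows that in the limit dynamic policies offer no other source of savings.

\begin{lemma}\label{lem:limit}
Let $u$ be the clustering game with positions $a_i$ and weights $K_0\gcd(f_i,f_j)$. Then $\limsup_{\epsilon\to0}s_\epsilon(S)\leq u(S)$ for every coalition $S$.
\end{lemma}

\begin{proposition}\label{prop:approx}
For every clustering game $u$ on $N$ and every $\delta>0$, there is a joint replenishment environment with retailers $N$ such that $|s(S)-u(S)|\leq\delta$ for every coalition $S$.
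\end{proposition}
\begin{proof}
Let $\eta=\delta/n^2$. By the prime number theorem, for every $w\geq0$ the number of primes in $(Qw,Q(w+\eta)]$ tends to infinity with $Q$. We can therefore choose $Q\geq1/\eta$ and distinct primes $g_{ij}$, one for each pair, such that
\[
w_{ij}\leq g_{ij}/Q\leq w_{ij}+\eta .
\]
Let $K_0=1/Q$ and $f_i=\prod_{j\neq i}g_{ij}$, and consider the environment \eqref{eq:env}. Then $\gcd(f_i,f_j)=g_{ij}$, and no three of the $f_i$ have a common factor greater than one. Raising every weight by at most $\eta$ raises $u(S)$ by at most $\binom n2\eta<\delta$. Lemma~\ref{lem:limit} therefore gives $\limsup_{\epsilon\to0}s_\epsilon(S)<u(S)+\delta$.

For the other direction, consider a cluster $B$ with average position $v$. Let $\tau=1+\epsilon v$, and let each $i\in B$ place $f_i$ equally spaced orders. Each interval of retailer $i$ has deviation $\epsilon(v-a_i)/f_i$, so $E=\sum_{i\in B}(v-a_i)^2$. Retailers $i$ and $j$ order together at the multiples of $\tau/g_{ij}$, and three retailers order together only at time $0$. Thus, $M\geq\sum_{\{i,j\}\subseteq B}(g_{ij}-1)$. By Lemma~\ref{lem:savings},
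\[
\liminf_{\epsilon\to0}s_\epsilon(B)\geq\phi(B)-\binom{|B|}2\eta .
\]
Applying superadditivity to an optimal partition of $S$ gives $\liminf_{\epsilon\to0}s_\epsilon(S)>u(S)-\delta$. There are finitely many coalitions, so any small enough $\epsilon$ has the required property.
\end{proof}

\subsection{Relationship to Set Packing}

We next show that the profitable clusters can be prescribed, at the cost of one additional player for each of them. We call these additional players \emph{hubs}.

\begin{proposition}\label{prop:packing}
Let $A_1,\ldots,A_m$ be non-empty subsets of a finite set $P$, and let $b_1,\ldots,b_m>0$. There is a clustering game on $P\cup\{h_1,\ldots,h_m\}$ in which $\phi(A_j\cup\{h_j\})=b_j$ for every $j$, and $\phi(B)\leq0$ for every other cluster $B$.
\end{proposition}
\begin{proof}
Let $L$ be large. Place the members of $P$ at position $0$ and hub $h_j$ at position $L^j$. Give the pair $\{i,h_j\}$ the weight
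\[
\frac{L^{2j}}{|A_j|+1}+\frac{b_j}{|A_j|}\qquad\text{if }i\in A_j,
\]
and give all other pairs weight zero. By \eqref{eq:phi}, $\phi(A_j\cup\{h_j\})=b_j$. Singletons and clusters with no hub have value zero.

Consider any other cluster $B$, and let $h_j$ be its hub with the highest index. Let $r=|B\cap A_j|$ and $z=|B|-1$, so $z\geq\max\{r,1\}$. The positions of the other members of $B$ are $o(L^j)$, and the weights of the pairs in $B$ that do not include $h_j$ are $o(L^{2j})$. By \eqref{eq:phi},
\[
\lim_{L\to\infty}\frac{\phi(B)}{L^{2j}}=\frac r{|A_j|+1}-\frac z{z+1}.
\]
If $z>r$, the limit is at most $r/(r+1)-z/(z+1)$, which is negative. If $z=r$, then $B$ is a proper subset of $A_j\cup\{h_j\}$, so $1\leq r<|A_j|$ and the limit is again negative. There are finitely many clusters, so any large enough $L$ has the required property.
\end{proof}

In this game, $u(S)$ is the largest total value of a family of disjoint sets $A_j\cup\{h_j\}$ contained in $S$. One implication is that, with enough hubs, joint replenishment can reproduce any non-negative superadditive game $\hat u$ on $P$. Let the sets $A_j$ be the coalitions with positive worth, and let $b_j=\hat u(A_j)$. Then $u(S\cup\{h_1,\ldots,h_m\})=\hat u(S)$ for every $S\subseteq P$, and Proposition~\ref{prop:approx} approximates these numbers by savings.

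\subsection{The Worst Case}

Let $\sigma_n$ be the supremum of the cost of stability over all environments with $n$ retailers. Our second main result determines its growth.

\begin{theorem}\label{thm:sqrt}
We have $(1-o(1))\sqrt n\leq\sigma_n\leq\sqrt n$.
\end{theorem}
\begin{proof}
The upper bound is that of \citet{BEM18}, and we include the argument for completeness. By linear programming duality, the numerator of $\sigma$ is the maximum of $\sum_S\lambda_Ss(S)$ over weights $\lambda_S\geq0$ on non-empty coalitions with $\sum_{S\ni i}\lambda_S=1$ for every $i$. Choose a maximizer with the smallest total weight. Any two coalitions in its support intersect. Otherwise we could move weight from two disjoint coalitions to their union, which lowers the total weight and, by superadditivity, does not lower the objective.

If some coalition in the support has at most $\sqrt n$ members, then the total weight is at most $\sqrt n$, because every coalition in the support contains one of these members. If not, then $n=\sum_S\lambda_S|S|\geq\sqrt n\sum_S\lambda_S$, and the same bound holds. Since $s(S)\leq s(N)$ for every $S$, we have $\sigma\leq\sqrt n$.

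We turn to the lower bound. Let $q$ be the largest prime with $q^2+q+1+2q^{3/2}\leq n$. By the prime number theorem, $q=(1-o(1))\sqrt n$. The projective plane of order $q$ has $q^2+q+1$ points and the same number of lines. Each point lies on $q+1$ lines, and any two lines meet.

Every line that we use requires a hub, so we use only a few of the lines. Keep each line independently with probability $q^{-1/2}$. The number of kept lines through a given point is binomial with mean $(q+1)/\sqrt q$. By the Chernoff bound, it exceeds $1+q^{-1/8}$ times its mean with probability at most $\exp(-q^{1/4}/3)$. The total number of kept lines is similarly concentrated around its mean. By a union bound, for large $q$ there are lines $A_1,\ldots,A_m$, with $m=(1+o(1))q^{3/2}$, such that every point lies on at most $d=(1+o(1))\sqrt q$ of them.

Let $P$ consist of the points of the plane and enough other elements that $|P|+m=n$. Apply Proposition~\ref{prop:packing} with every $b_j=1$. Any two lines meet, so the clustering game satisfies $u(N)=1$ and $u(A_j\cup\{h_j\})=1$ for every $j$. By Proposition~\ref{prop:approx} with $\delta=1/n$, there is an environment with $n$ retailers in which
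\[
s(N)\leq1+\tfrac1n\qquad\text{and}\qquad s(A_j\cup\{h_j\})\geq1-\tfrac1n\quad\text{for every }j.
\]

Suppose that $y(S)\geq s(S)$ for every $S$. The constraints of the singletons give $y\geq0$. Each retailer belongs to at most $d$ of the coalitions $A_j\cup\{h_j\}$, so adding their constraints gives $d\,y(N)\geq m(1-1/n)$. Therefore,
\[
\sigma\geq\frac md\cdot\frac{1-1/n}{1+1/n}=(1-o(1))q=(1-o(1))\sqrt n. \qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

We ask whether retailers who coordinate their orders optimally can always share the cost so that no coalition wishes to leave. They cannot. The core may be empty with three retailers. With $n$ retailers, every division of the savings may leave some coalition with at most about a $1/\sqrt n$ fraction of what it could save alone.

The existence of core allocations under power-of-two policies thus depends on the restriction. Under such a policy, any two retailers order together whenever the less frequent of them orders. Without the restriction, a retailer may have to choose which partners to match, and coalitions compete for that retailer. An agreement on a common ordering calendar can therefore make cooperation stable, in addition to making it simple.

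We have measured instability relative to savings. Relative to total cost it is bounded. For every coalition, the best power-of-two policy with a given base period costs at most $1.061$ times the optimum \citep{JMM85,Rou85}. Dividing a core allocation of \citet{AH07} by $1.061$ therefore recovers at least $94\%$ of $c(N)$ without charging any coalition $S$ more than $c(S)$. Theorem~\ref{thm:empty} shows that the largest share that can always be recovered is strictly less than one. We have not determined its value.

\appendix
\section{Proof of Lemma~\ref{lem:limit}}\label{app}

The proof uses the standard compactness and lower semicontinuity argument of the calculus of variations. We select a long window of a schedule, record how far each retailer drifts from the cycle $1/f_i$, and pass to a limit. In the limit, two retailers order together only when they drift at the same rate.

\begin{proof}
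Write $g_{ij}=\gcd(f_i,f_j)$. All sums below are over members or pairs of members of $S$. Suppose for contradiction that the claim fails. By Lemma~\ref{lem:savings}, there are $\delta>0$, a sequence $\epsilon\to0$, and corresponding schedules for $S$ with
\[
K_0\sum_{i<j}M_{ij}-E\geq(u(S)+\delta)\tau .
\]
Let $\ell=\epsilon^{-1/4}$. The constants in the $O(\cdot)$ notation depend only on $K_0$, $S$, the $f_i$, and the $a_i$.

\medskip\noindent\emph{Step 1: selecting a window.}
Repeat the schedule periodically over the real line, and spread the penalty of each order interval uniformly over that interval. For a window $[\theta,\theta+\ell)$, consider $K_0$ times the number of common order times in the window, summed over pairs, minus the penalty that falls in the window. The average of this quantity over $\theta\in[0,\tau)$ is at least $(u(S)+\delta)\ell$. Choose a window that attains at least the average, and shift time so that it is $[0,\ell)$.

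Let $m_{ij}$ be the number of times in the window at which both $i$ and $j$ order. Call an order interval \emph{internal} if both of its endpoints are in the window, and let $E_i$ be the total penalty of the internal intervals of retailer $i$. Penalties are non-negative, so
\begin{equation}\label{eq:window}
K_0\sum_{i<j}m_{ij}-\sum_iE_i\geq(u(S)+\delta)\ell .
\end{equation}

\medskip\noindent\emph{Step 2: bounding the penalties.}
An order interval of retailer $i$ has length at least $T_i/2$ or penalty at least $H_iT_i^2/4$. The number of orders of $i$ in the window is therefore at most
\[
1+\frac{2\ell}{T_i}+\frac{4E_i}{H_iT_i^2}.
\]
Since $T_i\to1/f_i$ and $H_iT_i^2\to\infty$, we have $K_0\sum_{i<j}m_{ij}\leq O(\ell)+\frac12\sum_iE_i$ for small $\epsilon$. The right-hand side of \eqref{eq:window} is positive, so $\sum_iE_i=O(\ell)$. The deviation $x$ of any internal interval thus satisfies $|x|=O(\epsilon\sqrt\ell)$. In particular, the lengths of the internal intervals of $i$ converge uniformly to $1/f_i$.

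\medskip\noindent\emph{Step 3: drift and common orders.}
Define a continuous function $\xi_i$ on $[0,\ell]$ with $\xi_i(0)=0$ as follows. On an internal interval of $i$ with deviation $x$, it is linear and changes by $x/\epsilon$. Outside the internal intervals its slope is zero. Let $z_i(t)=a_it+\xi_i(t)$.

An internal interval with length $t$ and deviation $x$ contributes $x^2/(\epsilon^2t)$ to $\int(\xi_i')^2$ and $f_ix^2/\epsilon^2$ to $E_i$. By Step 2,
\begin{equation}\label{eq:energy}
\int_0^\ell(z_i'-a_i)^2=(1+o(1))E_i=O(\ell).
\end{equation}
By the Cauchy--Schwarz inequality, $\xi_i$ and $z_i$ are $O(\ell)$ uniformly on $[0,\ell]$.

Let $t<t'$ be two order times of retailer $i$ in the window, with $r_i$ order intervals between them. Then $t'-t=r_i(1+\epsilon a_i)/f_i+\epsilon(\xi_i(t')-\xi_i(t))$. Solving for $r_i/f_i$ gives
\begin{equation}\label{eq:count}
\frac{r_i}{f_i}=t'-t-\epsilon\big(z_i(t')-z_i(t)\big)+O(\epsilon^2\ell).
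\end{equation}
Suppose that $t$ and $t'$ are also order times of retailer $j$. By \eqref{eq:count}, $r_i/f_i-r_j/f_j=O(\epsilon\ell)$, which tends to zero. This difference is an integer multiple of $1/(f_if_j)$, so it is exactly zero for small $\epsilon$.

This has two consequences. First, subtracting \eqref{eq:count} for $j$ from \eqref{eq:count} for $i$ gives
\begin{equation}\label{eq:locked}
(z_i-z_j)(t')-(z_i-z_j)(t)=O(\epsilon\ell).
\end{equation}
Second, $r_if_j=r_jf_i$ implies that $f_i/g_{ij}$ divides $r_i$, so $r_i/f_i\geq1/g_{ij}$. By \eqref{eq:count},
\begin{equation}\label{eq:spacing}
t'-t\geq1/g_{ij}-O(\epsilon\ell).
\end{equation}

\medskip\noindent\emph{Step 4: passing to the limit.}
For $\theta\in[0,1]$, let $Z_i(\theta)=z_i(\ell\theta)/\ell$. Then $Z_i(0)=0$, and by \eqref{eq:energy} the derivatives $Z_i'$ are bounded in $L^2[0,1]$. Let $\nu_{ij}$ be the measure on $[0,1]$ that puts mass $1/\ell$ at $t/\ell$ for each common order time $t$ of $i$ and $j$ in the window. Let $\kappa_{ij}$ be the value of $Z_i-Z_j$ at the first of these points, or zero if there are none. By \eqref{eq:spacing}, every interval $I\subseteq[0,1]$ satisfies
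\begin{equation}\label{eq:density}
\nu_{ij}(I)\leq(1+o(1))g_{ij}|I|+1/\ell,
\end{equation}
where $|\cdot|$ denotes Lebesgue measure.

Pass to a subsequence along which each $Z_i$ converges uniformly to an absolutely continuous function $Z_i^*$, each $Z_i'$ converges weakly in $L^2$ to $v_i=(Z_i^*)'$, each $\nu_{ij}$ converges weakly to a measure $\nu_{ij}^*$, and each $\kappa_{ij}$ converges to a number $\kappa_{ij}^*$. Applying \eqref{eq:density} to relatively open intervals shows that $\nu_{ij}^*$ is at most $g_{ij}$ times Lebesgue measure.

By \eqref{eq:locked}, $\int|Z_i-Z_j-\kappa_{ij}|\,d\nu_{ij}$ tends to zero. Hence $\nu^*_{ij}$ is concentrated on the set where $Z_i^*-Z_j^*=\kappa_{ij}^*$. The derivative of an absolutely continuous function vanishes almost everywhere on each of its level sets, so $v_i=v_j$ almost everywhere on this set. Therefore,
\[
\lim\frac{m_{ij}}\ell=\nu_{ij}^*([0,1])\leq g_{ij}\,\big|\{\theta:v_i(\theta)=v_j(\theta)\}\big| .
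\]
By \eqref{eq:energy} and the weak lower semicontinuity of the $L^2$ norm,
\[
\liminf\frac{E_i}\ell\geq\int_0^1(v_i-a_i)^2 .
\]
Dividing \eqref{eq:window} by $\ell$ and taking the limit, we obtain
\[
u(S)+\delta\leq\int_0^1\Big[\sum_{i<j:\ v_i(\theta)=v_j(\theta)}K_0g_{ij}-\sum_i(v_i(\theta)-a_i)^2\Big]d\theta .
\]
By \eqref{eq:pointwise}, the integrand is at most $u(S)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Anily and Haviv(2007)]{AH07}
Anily, S. and M. Haviv (2007). The cost allocation problem for the first order interaction joint replenishment model. \emph{Operations Research} 55(2), 292--302.

\bibitem[Bachrach et al.(2018)]{BEM18}
Bachrach, Y., E. Elkind, E. Malizia, R. Meir, D. Pasechnik, J. S. Rosenschein, J. Rothe, and M. Zuckerman (2018). Bounds on the cost of stabilizing a cooperative game. \emph{Journal of Artificial Intelligence Research} 63, 987--1023.

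\bibitem[Cohen-Hillel and Yedidsion(2018)]{CY18}
Cohen-Hillel, T. and L. Yedidsion (2018). The periodic joint replenishment problem is strongly NP-hard. \emph{Mathematics of Operations Research} 43(4).

\bibitem[Dror and Hartman(2007)]{DH07}
Dror, M. and B. C. Hartman (2007). Shipment consolidation: Who pays for it and how much? \emph{Management Science} 53(1), 78--87.

\bibitem[He et al.(2017)]{HSWZ17}
He, S., J. Sethuraman, X. Wang, and J. Zhang (2017). A noncooperative approach to cost allocation in joint replenishment. \emph{Operations Research} 65(6).

\bibitem[He et al.(2012)]{HZZ12}
He, S., J. Zhang, and S. Zhang (2012). Polymatroid optimization, submodularity, and joint replenishment games. \emph{Operations Research} 60(1).

\bibitem[Jackson et al.(1985)]{JMM85}
Jackson, P., W. Maxwell, and J. Muckstadt (1985). The joint replenishment problem with a powers-of-two restriction. \emph{IIE Transactions} 17(1).

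\bibitem[Luo and Wang(2025)]{LW25}
Luo, J. and C. Wang (2025). Achieving coordination in non-cooperative joint replenishment games. arXiv:2510.10929.

\bibitem[Meca et al.(2004)]{MTGB04}
Meca, A., J. Timmer, I. Garc\'ia-Jurado, and P. Borm (2004). Inventory games. \emph{European Journal of Operational Research} 156(1).

\bibitem[Roundy(1985)]{Rou85}
Roundy, R. (1985). 98\%-effective integer-ratio lot-sizing for one-warehouse multi-retailer systems. \emph{Management Science} 31(11).

\bibitem[Schulz and Telha(2011)]{ST11}
Schulz, A. S. and C. Telha (2011). Approximation algorithms and hardness results for the joint replenishment problem with constant demands. In \emph{Proceedings of the European Symposium on Algorithms}.

\bibitem[Tuisov and Yedidsion(2020)]{TY20}
Tuisov, A. and L. Yedidsion (2020). The continuous joint replenishment problem is strongly NP-hard. arXiv:2006.05310.

\bibitem[Zhang(2009)]{Zha09}
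Zhang, J. (2009). Cost allocation for joint replenishment models. \emph{Operations Research} 57(1).

\end{thebibliography}

\end{document}
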